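\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{font=\upshape}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Nodal bound states: a short proof]{A short proof of existence and uniqueness of
nodal bound states on spherically symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The profiles of standing waves for the nonlinear Schr\"odinger and Klein--Gordon equations
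satisfy $\Delta u+f(u)=0$. Extending a theorem of Tang on $\R^n$, Badalucco recently proved
that for $f(u)=|u|^{p-1}u-u$ there is, up to sign, exactly one radial bound state with a given
number of nodes on a class of spherically symmetric manifolds that contains the hyperbolic
spaces. We give a short, self-contained proof of this theorem. The known proofs of uniqueness
proceed by induction over the oscillations of the solution. We replace the induction by a single
comparison for a scalar Riccati equation, which has an explicit subsolution built from the
Pohozaev function. The argument also removes two hypotheses of the original theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A standing wave $e^{i\omega t}u(x)$ of a nonlinear Schr\"odinger or Klein--Gordon equation is
determined by a solution of an elliptic equation $\Delta u+f(u)=0$. On a manifold with metric
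$dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, radial solutions of this equation satisfy
\begin{equation}\label{eq:ode}
  u''+g(r)u'+f(u)=0\quad(r>0),\qquad u'(0)=0,
\end{equation}
where $g=(n-1)\psi'/\psi$. The basic examples are $\R^n$, with $\psi=r$, and the hyperbolic
space $\Hyp^n_\lambda$, with $\psi=\lambda^{-1}\sinh\lambda r$. We call $u$ a \emph{$k$-node
bound state} if it has exactly $k$ zeros in $(0,\infty)$ and $u(r)\to0$ as $r\to\infty$. Our aim
is a short proof of the main theorem of Badalucco~\cite{Bad}.

\begin{introtheorem}
Let $n\ge3$ and $1<p<\frac{n+2}{n-2}$. Let $\psi\in C^2([0,\infty))$ satisfy $\psi(0)=0$,
$\psi'(0)=1$ and $\psi'>0$, and consider $\Delta u-u+|u|^{p-1}u=0$ for the metric
$dr^2+\psi^2g_{\mathbb S^{n-1}}$.
\begin{enumerate}[label=(\roman*)]
  \item \textup{(Existence.)} If $r^2\psi'/\psi\to\infty$ at infinity, a $k$-node bound state
  exists for each $k\ge0$.
  \item \textup{(Uniqueness.)} Suppose also that
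  $\varphi(r):=(n-2)\psi(r)^{n-1}\int_r^\infty\psi^{1-n}$ is finite, that
  $\varphi'>0\ge\varphi''$, and that $\psi^{n-1}\varphi'$ is nondecreasing. Then, for each
  $k\ge0$, this bound state is unique up to sign.
\end{enumerate}
All these hypotheses hold on $\R^n$ and on $\Hyp^n_\lambda$ for every $\lambda>0$.
\end{introtheorem}

As in~\cite{Bad}, both parts are proved for \eqref{eq:ode} with a general damping $g$ such that
$rg(r)$ has a limit $\gamma$ at the origin. This includes manifolds with a singular tip. The
proofs use only elementary ODE theory.

\subsection*{Part I: existence for a class of nonlinearities}
On $\R^n$, bound states with any prescribed number of nodes were constructed for general
subcritical $f$ by Jones and K\"upper~\cite{JK} and by McLeod, Troy and Weissler~\cite{MTW}. The
shooting scheme of~\cite{MTW} was extended to general $g$ in~\cite{Bad}. We keep this scheme and
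its ``no gaps'' estimate, and shorten the other two steps. Solutions with many zeros come from
the energy argument of Castro and Kurepa~\cite{CK}, so no limit equation has to be studied. A
comparison with a multiple of the solution rules out a nonzero limit at infinity, however strong
the damping.

\subsection*{Part II: uniqueness for the model nonlinearity}
Uniqueness of the positive solution is due to Coffman~\cite{Cof} and Kwong~\cite{Kwo} on $\R^n$
(see also~\cite{McL}), and to Mancini and Sandeep~\cite{MS} on hyperbolic space. For $k\ge1$ it
was conjectured by Berestycki and Lions~\cite{BL}. Criteria for restricted classes of
nonlinearities are given in~\cite{CGY,CGH}, and the case $n=p=3$, $k\le20$ was settled with
computer assistance in~\cite{CLS}. The full Euclidean statement was proved by Tang~\cite{Tan}.
His method has been adapted to other nonlinearities~\cite{CW,LSZ,ZZ} and, in~\cite{Bad}, to
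warped products.

That method follows the variation $v=\partial u/\partial u(0)$ from one critical point of $u$ to
the next. Its hard step is to recover, at each critical point, a lower bound for the ratio of two
Wronskians. This requires a division into cases by the position of the zero of $v$, a comparison
of consecutive monotone arcs at equal heights, and a separate integral estimate in a residual
case; see \cite[Section~5]{Tan} and \cite[Sections~15--17]{Bad}.

Our proof has none of these steps. The two Wronskians are combined into one function $q$ that
solves a Riccati equation, and we write down a subsolution $S$ that is valid across all the zeros
and critical points of $u$. On $\R^n$ it is
\[
  S=2r^nF(u)+\min\Big\{\frac n2,\frac2{p-1}\Big\}\,P,
\]
where $F'=f$ and $P$ is the Pohozaev function. The verification comes down to the algebraic
identity \eqref{eq:key}. We also do without the Liouville--Green asymptotics and the passage-time
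estimates of~\cite{Bad}. As a result two hypotheses of that paper disappear: the condition (G6)
on the derivatives of $g$ at infinity, and the restriction (R), which requires $\gamma\ge\frac85$
or $p\ge\frac2{\gamma-1}$.

Several ingredients are borrowed, and we reprove them. The Wronskians $M,Q$, the positivity of
$P$ and the final shooting argument are as in~\cite{Tan}, with roots in~\cite{Cof,Kwo,McL}. The
multiplier $\varphi$, the hypotheses on it and the warped form of the identities are due
to~\cite{Bad}. Where $S<0$, our estimate is a variant of the one for Tang's ``bridge'' function,
in the weighted form of~\cite{Bad}. The new ingredients are the subsolution $S$ and the
two-branch Riccati equation to which it is applied.

\subsection*{Organization}
Sections~\ref{sec:setting}--\ref{sec:existence} prove existence. Section~\ref{sec:statements}
states the uniqueness results and Section~\ref{sec:pohozaev} collects the identities. The core of
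the paper is Section~\ref{sec:riccati}. Sections~\ref{sec:tail} and~\ref{sec:staircase} deduce
uniqueness from it, and Section~\ref{sec:manifolds} returns to manifolds.

\subsection*{Statement of AI use}
This paper was written by an AI language model. No proof relies on numerical computation or
computer algebra.

\part{Existence for every number of nodes}

\section{Setting and the existence theorem}\label{sec:setting}

Put $F(u)=\int_0^uf$ and $w(r)=\exp\int_1^rg$, so that \eqref{eq:ode} reads $(wu')'=-wf(u)$. We
assume:
\begin{enumerate}[leftmargin=4em]
  \item[(f1)] $f$ is locally Lipschitz on $\R$.
  \item[(f2)] For some $\beta'<0<\beta$, we have $F<0$ on $(\beta',\beta)\setminus\{0\}$ and
  $uf(u)>0$ for $u\notin(\beta',\beta)$.
  \item[(f3)] $f(u)/(|u|^{p-1}u)$ has finite positive limits as $u\to+\infty$ and as
  $u\to-\infty$.
  \item[(G1)] $g$ is continuous and positive on $(0,\infty)$.
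  \item[(G2)] $rg(r)\to\gamma\in[0,\infty)$ as $r\to0$.
  \item[(G3)] $r^2g(r)\to\infty$ as $r\to\infty$.
\end{enumerate}
The exponent is always subcritical:
\begin{equation}\label{eq:p}
  p>1,\qquad(\gamma-1)p<\gamma+3 .
\end{equation}
These conditions are implied by those of \cite[Section~2]{Bad}.

\begin{theorem}[Existence]\label{thm:existence}
Under \textup{(f1)--(f3)}, \textup{(G1)--(G3)} and \eqref{eq:p}, equation \eqref{eq:ode} has a
$k$-node bound state with $u(0)>0$ for every $k\ge0$.
\end{theorem}

With the initial value $u(0)=\alpha>0$, equation \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:integral}
  u'(r)=-\int_0^r\frac{w(t)}{w(r)}f(u(t))\,dt .
\end{equation}
The kernel lies in $(0,1]$, so the contraction principle gives a unique local solution
$u(\cdot,\alpha)$. The energy
\[
  E=\tfrac12u'^2+F(u),\qquad E'=-gu'^2,
\]
bounds $u$ and $u'$, locally uniformly in $\alpha$. Hence the solution is global, and it depends
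continuously on $\alpha$ in $C^1([0,R])$ for every $R$. The dependence is $C^1$ if $f\in C^1$.
Let $N(\alpha)\le\infty$ be the number of zeros of $u(\cdot,\alpha)$. They are simple, because
$f(0)=0$ by (f2). Therefore
\begin{equation}\label{eq:persist}
  \text{if $u(R,\alpha)\ne0$, the number of zeros in $[0,R]$ is constant near $\alpha$.}
\end{equation}

\begin{lemma}[Critical points]\label{lem:shape}
\begin{enumerate}[label=(\roman*)]
  \item $E>0$ on $[0,z]$ if $u(z)=0$, and $E>0$ on $[0,\infty)$ if $u$ is a bound state.
  \item If $u'(t)=0$ and $E(t)\ge0$, then $u(t)\notin(\beta',\beta)$ and $t$ is a strict local
  maximum of $|u|$. So an interval on which $u\ne0$ and $E\ge0$ contains at most one critical
  point.
  \item If $N(\alpha)<\infty$ and $E\ge0$ on $[0,\infty)$, then $u'\to0$ and $u\to\ell$, where
  $\ell=0$ or $\ell f(\ell)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $E$ is strictly decreasing unless $u$ is constant. We have $E(z)=\frac12u'(z)^2>0$, and
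$E\ge F(u)\to0$ for a bound state.
(ii) Here $u(t)\ne0$ and $F(u(t))\ge0$. Apply (f2) and $(wu')'=-wf(u)$.
(iii) By (ii), $u$ is eventually monotone, so it has a limit $\ell$. Then $u'^2=2E-2F(u)$
converges, necessarily to $0$. Thus $F(\ell)\ge0$, and (f2) applies.
\end{proof}

\section{Large initial values}\label{sec:large}

In this section and the next, $c$ and $C$ are positive constants independent of $\alpha$.

\begin{lemma}[Many zeros]\label{lem:many}
$N(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the energy is large at a fixed radius.} By \eqref{eq:p} we can choose $b$ with
$\gamma-1<b<\frac{2(\gamma+1)}{p+1}$. The function $\Pi=w(2rE+buu')$ vanishes at $0$, and
\[
  \Pi'=w\big[(1+b-rg)u'^2+2(1+rg)F(u)-buf(u)\big].
\]
As $|u|\to\infty$ we have $F\to\infty$ and $uf/F\to p+1$. So, by (G2), $\Pi'\ge w(cE-C)$ on a
fixed interval $(0,r_0]$. Since $E$ is nonincreasing and bounded below,
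\[
  \Pi(r_0)\ge cE(\rho)\int_0^\rho w-C\qquad(0<\rho\le r_0).
\]
For large $\alpha$, the bound $F(u)\le F(\alpha)$ gives $|u|\le C\alpha$, and then
$|u'|\le C\alpha^pr$ by \eqref{eq:integral}. Hence $u(\rho)\ge\alpha/2$ and
$E(\rho)\ge c\alpha^{p+1}$ when $\rho$ is a small fixed multiple of $\alpha^{-(p-1)/2}$. By
\eqref{eq:p} there is $\gamma'>\gamma$ with $(\gamma'+1)(p-1)<2(p+1)$, and $w\ge cr^{\gamma'}$
near $0$ by (G2). Thus
\[
  \Pi(r_0)\ge c\,\alpha^{p+1-(\gamma'+1)(p-1)/2}-C\longrightarrow\infty ,
\]
and so $E(r_0)\to\infty$. By the monotonicity of $E$, $u^2+u'^2\to\infty$ uniformly on
$J=[r_0/2,r_0]$.

\emph{Step 2: rotation.} Fix $A>\max_Jg$, and take $C_A$ with $uf(u)\ge A^2u^2-C_A$ on $\R$. The
polar angle $\theta$ of the vector $(Au,-u')$ satisfies
\[
  \theta'=A\,\frac{u'^2+uf(u)+guu'}{A^2u^2+u'^2}\ge A-\frac g2-\frac{AC_A}{A^2u^2+u'^2}
  \ge\frac A3\qquad\text{on }J
\]
for large $\alpha$. Each increase of $\theta$ by $\pi$ produces a zero of $u$, and $A$ is
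arbitrarily large.
\end{proof}

\section{Proof of the existence theorem}\label{sec:existence}

The set $\{\alpha>0:N(\alpha)\le k\}$ contains $(0,\beta)$, where $E(0)<0$, and it is bounded by
Lemma~\ref{lem:many}. Let $\hat\alpha$ be its supremum, $\hat u=u(\cdot,\hat\alpha)$ and
$j=N(\hat\alpha)$. By \eqref{eq:persist}, $j\le k$. For $\alpha>\hat\alpha$ the solution
$u=u(\cdot,\alpha)$ has at least $k+1$ zeros, and by \eqref{eq:persist} its $(j+1)$-th zero
$z(\alpha)$ tends to infinity as $\alpha\downarrow\hat\alpha$. Its energy is positive on
$[0,z(\alpha)]$, so the energy of $\hat u$ is nonnegative everywhere. By
Lemma~\ref{lem:shape}(iii), $\hat u$ has a limit $\ell$. We suppose that $\hat u>0$ for large
$r$, the other case being symmetric.

\emph{Step 1: $\ell=0$.} Otherwise $f(\hat u)\ge c$ for large $r$. Then $(w\hat u')'\le-cw$, so
$\hat u'<0$ for large $r$. Choose $K>1$ such that $f(u)\le Kc$ for all $r$ and all $\alpha$ near
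$\hat\alpha$. Then fix a large $R$ with $K(\hat u(R)-\ell)<\ell$. For $\alpha$ close to
$\hat\alpha$ we have $u(R)>\ell$ and $u'(R)>K\hat u'(R)$. Since
\[
  \big(w(u'-K\hat u')\big)'=w\big(Kf(\hat u)-f(u)\big)\ge0\qquad\text{on }[R,\infty),
\]
the function $u-K\hat u$ increases there. Hence $u\ge u(R)-K(\hat u(R)-\ell)>0$ on $[R,\infty)$,
which contradicts $z(\alpha)\to\infty$.

\emph{Step 2: $j=k$.} Otherwise $u$ has a further zero after $z(\alpha)$, and $E>0$ up to that
zero. Fix $\sigma$ beyond the zeros of $\hat u$ with $0<\hat u(\sigma)<\beta$ and
$\hat u'(\sigma)<0$. The same inequalities hold for $u$ when $\alpha$ is close to $\hat\alpha$.
By Lemma~\ref{lem:shape}(ii), $u$ then decreases from $r=\sigma$ until it reaches $\beta'$, with
$E>0$. Let $t_1<t_2$ be the points where it passes $\beta'/4$ and $\beta'/2$. Note that
$t_1>z(\alpha)\to\infty$.

On $[\sigma,t_1]$ we have $F(u)\le0$, so $u'^2\ge2E(t_1)$. Hence
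$(t_1-\sigma)\sqrt{2E(t_1)}\le\beta-\beta'$. On $[t_1,t_2]$ we have $u'^2\ge-2F(u)\ge c$, so
$t_2-t_1\le C$ and $\int_{t_1}^{t_2}u'^2\ge c$. Therefore
\[
  \frac C{t_2^2}\ge E(t_1)\ge\int_{t_1}^{t_2}gu'^2\ge c\min_{[t_1,t_2]}g ,
\]
which contradicts (G3) as $\alpha\downarrow\hat\alpha$. Thus $\hat u$ is a $k$-node bound
state.\qed

\part{Uniqueness for the model nonlinearity}

\section*{Overview of Part II}

Uniqueness follows from two facts about the variation $v=\partial_\alpha u$. The first is that
$u'v>0$ at every zero of $u$, so that the zeros move inward as $\alpha$ grows. The second is that
at a bound state $v$ eventually grows with the sign opposite to $u$, so that a new zero comes in
from infinity.

Both are derived from the positivity of one function $\mu$, defined in \eqref{eq:mu}. Up to the
factor $\varphi$, it is the speed at which a point of the orbit moves inward as $\alpha$ grows.
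To give this a meaning one must label the points of the orbit. We label them by the value of
$\varphi u'/u$ where a certain Wronskian $Q$ is positive, and by the value of $u$ where $Q$ is
negative. The two speeds agree when $Q=0$. The quotient $q=Q/\mu$ solves a Riccati equation, and
$\mu$ can reach zero only if $q$ falls to $-\infty$. A finite subsolution prevents this.

\section{The uniqueness problem: hypotheses and statements}\label{sec:statements}

From now on $f(u)=|u|^{p-1}u-u$, which satisfies (f1)--(f3). We keep (G1), (G2) and \eqref{eq:p},
and we add:
\begin{enumerate}[leftmargin=4em]
  \item[(G4)] $g\in C^1((0,\infty))$ and $\gamma>1$.
  \item[(G5)] $\int_1^\infty w^{-1}<\infty$.
\end{enumerate}
With $\delta:=\gamma-1$, the multiplier of~\cite{Bad} is
\begin{equation}\label{eq:phi}
  \varphi(r):=\delta\,w(r)\int_r^\infty w^{-1},\qquad\text{so that}\qquad
  \varphi'=g\varphi-\delta,\qquad(w\varphi)'=(2\varphi'+\delta)w .
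\end{equation}
The two structural hypotheses are:
\begin{enumerate}[leftmargin=4em]
  \item[$(\Phi)$] $\varphi'>0\ge\varphi''$.
  \item[(H)] $w\varphi'$ is nondecreasing.
\end{enumerate}
Since $\gamma>1$, we have $r/w\to\infty$ as $r\to0$, and l'H\^opital's rule gives
$\lim\varphi/r=\lim\delta/(rg-1)=1$. Hence $\varphi(0^+)=0$ and $\varphi'(0^+)=1$. With $(\Phi)$
this yields
\begin{equation}\label{eq:phi-bounds}
  0<\varphi'\le1,\qquad\varphi\le r,\qquad\delta/r\le g\le\gamma/\varphi .
\end{equation}
In particular (G3) holds, and $g$ is bounded at infinity.

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Assume \textup{(G1)}, \textup{(G2)}, \textup{(G4)}, \textup{(G5)}, $(\Phi)$, \textup{(H)} and
\eqref{eq:p}. For each $k\ge0$ there is exactly one $\alpha_k>0$ such that $u(\cdot,\alpha_k)$ is
a $k$-node bound state.
\end{theorem}

The proof also gives the description of all solutions obtained in \cite[Section~10]{Bad}.

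\begin{corollary}[The staircase]\label{cor:staircase}
Under the same hypotheses, and with $\alpha_{-1}:=0$:
\begin{enumerate}[label=(\roman*)]
  \item The sequence $\alpha_k$ increases to infinity, $N=k$ on $(\alpha_{k-1},\alpha_k]$, and
  $\alpha_0^{p-1}>\frac{2(p+1)}{\gamma+3-(\gamma-1)p}$.
  \item If $\alpha$ is not one of the $\alpha_k$, then $E<0$ for large $r$.
  \item At $\alpha_k$, the variation $v=\partial_\alpha u$ has exactly $k+1$ zeros, one in each
  nodal interval of $u$. Moreover $u'v'>0$ at these zeros, and $|v|\to\infty$.
\end{enumerate}
\end{corollary}

\section{Wronskians and the Pohozaev function}\label{sec:pohozaev}

\emph{Conventions.} In Sections~\ref{sec:pohozaev}--\ref{sec:tail} we fix $u=u(\cdot,\alpha)$ and
an interval $I$. Either $I=(0,z]$ where $z$ is a zero of $u$, or $u$ is a bound state and
$I=(0,\infty)$. In both cases $E>0$ on $I$ and $\alpha>1$. We write $f,F$ for $f(u),F(u)$, and
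set
\begin{equation}\label{eq:notation}
  \kappa=\frac2{p-1},\qquad h=uf-2F=\frac{p-1}{p+1}|u|^{p+1},\qquad
  y=\frac{2F}h=\kappa-\frac{p+1}{p-1}|u|^{1-p},\qquad m=1+\frac\delta{2\varphi'} .
\end{equation}
Thus $y<\kappa$ is an increasing function of $|u|$, with $y=-\infty$ at the zeros of $u$. The
function $m>1$ is nondecreasing in $r$. On $\R^n$ one has $\varphi=r$ and $m=n/2$.

\subsection{The identities}
Let $L=\partial_r^2+g\partial_r+f'(u)$ and $Y=\varphi u'$. By \eqref{eq:phi},
$Y'=-\delta u'-\varphi f$, and then $(wY')'=-2\varphi'wf-wf'(u)Y$. So, with $v=\partial_\alpha u$,
\[
  Lv=0,\qquad Lu=(p-1)|u|^{p-1}u,\qquad LY=-2\varphi'f .
\]
Here $v(0)=1$ and $v'(0)=0$. Note also that $uLu=(p+1)h$ and $\frac{d}{dr}h=u'Lu$. The three
Wronskians of $u,v,Y$ are
\[
  M=w(vu'-v'u),\qquad Q=w(Yv'-Y'v),\qquad P_1=w(Yu'-Y'u),
\]
and the Pohozaev function is
\[
  P=P_1-w\varphi h=w(2\varphi E+\delta uu').
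\]
All four tend to $0$ as $r\to0$. Expanding the definitions gives
\begin{equation}\label{eq:linear}
  P_1v=MY+Qu .
\end{equation}
The formula $\big(w(\xi\eta'-\xi'\eta)\big)'=w(\xi L\eta-\eta L\xi)$ gives
\begin{equation}\label{eq:wronskians}
  M'=wvLu,\qquad Q'=2\varphi'wfv,\qquad P_1'=w(YLu+2\varphi'uf).
\end{equation}
Subtracting $(w\varphi h)'=(2\varphi'+\delta)wh+wYLu$ from the last equation, we get
\begin{equation}\label{eq:pohozaev}
  P'=w(4\varphi'F-\delta h)=2\varphi'wh\,(y+1-m).
\end{equation}

\subsection{Positivity of \texorpdfstring{$P$}{P}}
The next lemma is all that we need about decay.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $u$ be a bound state and $\zeta\in\{u,v\}$. Either $\zeta\zeta'>0$ for large $r$, or
$\zeta\zeta'<0$ for large $r$ and $\int^\infty w(\zeta^2+\zeta'^2)<\infty$. For $\zeta=u$ the
second alternative holds.
\end{lemma}

\begin{proof}
Both $f(u)/u$ and $f'(u)$ tend to $-1$. So $(w\zeta\zeta')'\ge\frac12w(\zeta^2+\zeta'^2)>0$ for
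large $r$, which gives the dichotomy. The first alternative is incompatible with $\zeta\to0$.
\end{proof}

Let $r_*$ be the last point of $I$ at which $y\ge1$, and let $r_*=0$ if there is none. It is
finite, because $y\to-\infty$ at the right end of $I$.

\begin{lemma}[Positivity of $P$]\label{lem:P}
We have $P_1\ge P>0$ on $I$, and $P+2w\varphi F>0$ on $(0,r_*)$.
\end{lemma}

\begin{proof}
Where $uu'\ge0$ we have $P\ge2w\varphi E>0$. On a maximal interval where $uu'<0$, the function
$y+1-m$ is strictly decreasing. By \eqref{eq:pohozaev}, $P'$ changes sign there at most once, from
$+$ to $-$, so $P$ exceeds the smaller of its two end values. These are nonnegative. Indeed,
$P(0)=0$, and $uu'=0$ at any other finite end. At an infinite end $P$ is eventually monotone and
$|P|\le Crw(u^2+u'^2)$. Then $\int^\infty|P|/r<\infty$ by Lemma~\ref{lem:dichotomy}, so $P\to0$.

For the second claim it suffices to consider $r<r_*$ with $F(u(r))<0$. Let $t>r$ be the next point
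where $y=1$, and put $c=2F(u(t))=h(t)$. Since $|u(t)|>1$, we have $c>\frac{p-1}{p+1}=-2\min F$. On
$[r,t]$ we have $|u|\le|u(t)|$, hence $2F\le c$ and
\[
  (P-cw\varphi)'=w\big[2\varphi'(2F-c)-\delta(h+c)\big]<0 .
\]
Also $uu'\ge0$ at $t$, so $P\ge cw\varphi$ at $t$. Therefore $P>cw\varphi>-2w\varphi F$ at $r$.
\end{proof}

\section{The variation: a Riccati equation and its subsolution}\label{sec:riccati}

\subsection{The Riccati equation}
Call $r\in I$ \emph{regular} if $Q(r)>0$ or $u'(r)\ne0$. The regular points form an open subset of
$I$, on which we define
\begin{equation}\label{eq:mu}
  \mu=\begin{cases}M/P_1&\text{if }Q\ge0,\\ v/Y&\text{if }Q\le0.\end{cases}
\end{equation}
By \eqref{eq:linear} the two quotients agree where $Qu=0$. In particular $\mu$ is continuous, and
$\mu=v/Y$ at the zeros of $u$. On the set
$\Omega=\{(r,\xi)\in I\times\R:\ \xi>0\text{ or }u'(r)\ne0\}$, which is open in $I\times\R$, put
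\[
  \cR(r,\xi)=2\varphi'wfY+
  \begin{cases}
    w\Big(4\varphi'uf\,\dfrac\xi{P_1}-(p+1)h\,\dfrac{\xi^2}{P_1^2}\Big)&\text{if }\xi\ge0,\\[2ex]
    -\dfrac{\xi^2}{wY^2}&\text{if }\xi\le0 .
  \end{cases}
\]
This function is continuous, and locally Lipschitz in $\xi$.

\begin{lemma}[Riccati equation]\label{lem:riccati}
At regular points where $\mu>0$, the function $q:=Q/\mu$ satisfies $q'=\cR(r,q)$.
\end{lemma}

\begin{proof}
For $q=QP_1/M$, put $c=Q/M=q/P_1$. Then $P_1v/M=Y+cu$ by \eqref{eq:linear}, and
\eqref{eq:wronskians} gives
\begin{align*}
  q'&=2\varphi'wf\,(Y+cu)+cw\,(YLu+2\varphi'uf)-cw\,(Y+cu)Lu\\
    &=w\big(2\varphi'fY+4\varphi'uf\,c-(p+1)h\,c^2\big).
\end{align*}
For $q=QY/v$ we have $(Y/v)'=-Q/(wv^2)$, so $q'=2\varphi'wfY-q^2/(wY^2)$. At a zero of $Q$ both
expressions for $q$ vanish, and they have the same derivative.
\end{proof}

\subsection{The subsolution}
Define
\begin{equation}\label{eq:S}
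  S=\varphi'\,(2w\varphi F+\Lambda P),\qquad\text{where}\qquad
  \Lambda(r)=\min\big\{\kappa,\ m(\min\{r,r_*\})\big\}.
\end{equation}
Thus $\Lambda=m$ on an initial subinterval of $(0,r_*)$, possibly empty, and $\Lambda$ is constant
afterwards. (On $\R^n$, $\Lambda$ is constant and $r_*$ plays no role.) We have
\begin{equation}\label{eq:Lambda}
  \min\{1,\kappa\}\le\Lambda\le\min\{m,\kappa\},\qquad(m-\Lambda)(\Lambda-y)\ge0
  \quad\text{where }u\ne0 .
\end{equation}
The last inequality holds for $r\le r_*$ because there $\Lambda=m$ or $\Lambda=\kappa>y$. It holds
for $r>r_*$ because there $y<\min\{1,\kappa\}$.

Since $P>0$ and $E>0$,
\begin{equation}\label{eq:S-negative}
  S\le0\quad\Longrightarrow\quad F<0,\qquad|S|\le2\varphi'w\varphi|F|,\qquad2|F|<u'^2 .
\end{equation}
In particular the graph of $S$ lies in $\Omega$.

Where $u\ne0$, consider the quadratic polynomial
\[
  \Psi(a)=2(1+y)a-\frac{p+1}2\,a^2-my-\Lambda(y+1-m).
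\]
Using $\frac{p+1}2=1+\frac1\kappa$, one checks by expanding that
\begin{equation}\label{eq:key}
  \Psi(a)=(m-\Lambda)(\Lambda-y)+2(\Lambda-a)(a-y)
  +\Big(1-\frac1\Lambda\Big)(\Lambda-a)^2+\Big(\frac1\Lambda-\frac1\kappa\Big)a^2 .
\end{equation}

\begin{lemma}[Subsolution]\label{lem:subsolution}
$S'\le\cR(r,S)$ at all but finitely many points of $I$.
\end{lemma}

\begin{proof}
We leave out the zeros of $u$ and the point at which $\Lambda$ becomes constant. Since
$\varphi'm=\varphi'+\delta/2$, the derivative $(\varphi'\Lambda)'$ equals $\varphi''$ before that
point and $\Lambda\varphi''$ after it. In both cases it is nonpositive.

\emph{Case $S\ge0$.} By \eqref{eq:pohozaev} and $(w\varphi)'=2m\varphi'w$,
\[
  S'=2\varphi'wfY+2\varphi'^2wh\,\big(my+\Lambda(y+1-m)\big)
  +\big[2\varphi''w\varphi F+(\varphi'\Lambda)'P\big].
\]
The square bracket equals $\varphi''(P+2w\varphi F)$ on the initial interval where $\Lambda=m$,
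and $\varphi''S/\varphi'$ afterwards. It is nonpositive by $(\Phi)$ and Lemma~\ref{lem:P}. Hence
\[
  \cR(r,S)-S'\ge2\varphi'^2wh\,\Psi(a),\qquad\text{where}\qquad
  a=\frac S{\varphi'P_1}=\frac{w\varphi h\cdot y+P\cdot\Lambda}{w\varphi h+P}\ge0 .
\]
The number $a$ is a convex combination of $y$ and $\Lambda$, so the second term of \eqref{eq:key}
is nonnegative. So are the first and the fourth, by \eqref{eq:Lambda}, and so is the third if
$\Lambda\ge1$. If $\Lambda<1$, then $\Lambda=\kappa>y$, so $\max\{0,y\}\le a\le\Lambda$. The first
term then absorbs the third:
\[
  (m-\Lambda)(\Lambda-y)\ge(1-\Lambda)(\Lambda-a)\ge\Big(\frac1\Lambda-1\Big)(\Lambda-a)^2 .
\]
Thus $\Psi(a)\ge0$.

\emph{Case $S<0$.} Here $F<0$, so $P'<0$ by \eqref{eq:pohozaev}, and $(\varphi'\Lambda P)'<0$. By
(H), $(\varphi'w\varphi)'\ge\varphi'^2w$. With \eqref{eq:S-negative} we obtain
\[
  S'-2\varphi'wfY\le-2\varphi'^2w|F|\le-\frac{4\varphi'^2wF^2}{u'^2}\le-\frac{S^2}{wY^2}.\qedhere
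\]
\end{proof}

\subsection{The comparison}

\begin{proposition}[Comparison]\label{prop:comparison}
Every point of $I$ is regular, and $\mu>0$ and $q>S$ on $I$. In particular, $u'v>0$ at every zero
of every solution.
\end{proposition}

\begin{proof}
\emph{Step 1: near the origin.} Let $W(r)=\int_0^rw$. By \eqref{eq:phi}, \eqref{eq:wronskians},
\eqref{eq:pohozaev} and l'H\^opital's rule, as $r\to0$,
\[
  \frac MW\to\frac{(p+1)h}\alpha,\qquad\frac QW\to2f,\qquad\frac{P_1}W\to2\alpha f,\qquad
  \frac PW\to2h(y+1-m),\qquad\frac{w\varphi}W\to2m .
\]
The right-hand sides are evaluated at $r=0$, where $\alpha f=(1+y)h>0$. So $M,Q>0$ near $0$, and
\[
  \frac{q-S}{2hW}\longrightarrow\frac{2(1+y)^2}{p+1}-my-\Lambda(y+1-m)=\max_{a\in\R}\Psi(a).
\]
This maximum is positive. Indeed, \eqref{eq:key} and \eqref{eq:Lambda} give $\Psi(\Lambda)\ge0$,
with strict inequality if $\Lambda<\kappa$. If $\Lambda=\kappa$, then $\Lambda$ is not the maximum
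point, which is $\frac{2(1+y)}{p+1}<\kappa$. So the assertions hold near $0$.

\emph{Step 2: continuation.} The assertions define an open subset of $I$. It remains to show that
they hold at $\rho\in I$ if they hold on $(0,\rho)$. We first claim that
\begin{equation}\label{eq:exclude}
  Q(\rho)\ge0\quad\Longrightarrow\quad M(\rho)\ne0 .
\end{equation}
Suppose that $M(\rho)=0\le Q(\rho)$. At $\rho$ we then have $(v,v')=c\,(u,u')$ with $c\ne0$, and
$Q=cP_1$, so $c>0$. Just before $\rho$ it follows that $Q>0$ and $uv>0$, even if $u(\rho)=0$. There
$M=\mu P_1>0$, and $M'>0$ by \eqref{eq:wronskians}. This contradicts $M(\rho)=0$.

If $u'(\rho)=0$, then $S(\rho)>0$ by \eqref{eq:S-negative}. Just before $\rho$ we then have
$Q>\mu S>0$ and $\mu=M/P_1$. So $Q\ge MS/P_1\ge0$ at $\rho$, and \eqref{eq:exclude} gives
$Q(\rho)>0$. Hence $\rho$ is regular in all cases.

By continuity, $\mu\ge0$ and $Q\ge\mu S$ at $\rho$. If $\mu(\rho)=0$, then $Q(\rho)\ge0$ and so
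$M(\rho)=0$, against \eqref{eq:exclude}. Hence $\mu(\rho)>0$ and $q(\rho)\ge S(\rho)$.

Finally, suppose that $q(\rho)=S(\rho)$. Since $\cR$ is Lipschitz in $\xi$ near $(\rho,S(\rho))$,
Lemmas~\ref{lem:riccati} and~\ref{lem:subsolution} give $(q-S)'\ge-C(q-S)$ just before $\rho$. A
positive function with this property cannot reach $0$ at $\rho$. So $q(\rho)>S(\rho)$.

At a zero $z$ of $u$, we take $I=(0,z]$ and obtain $v/(\varphi u')=\mu>0$ at $z$.
\end{proof}

\section{Tail behavior}\label{sec:tail}

\begin{proposition}[The sign at infinity]\label{prop:tail}
If $u$ is a bound state, then $uv<0<vv'$ for large $r$.
\end{proposition}

\begin{proof}
All statements below refer to large $r$. The functions $M,Q,\mu,S$ are unchanged under
$(u,v)\mapsto(-u,-v)$. By Lemma~\ref{lem:dichotomy} we may therefore assume $u>0>u'$, and $v$ and
$v'$ have constant signs.

Suppose that $v>0$. Then $v/Y<0<\mu$, so $Q>0$ and $M=\mu P_1>0$. This forces $v'<0$, so $M$ is
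integrable at infinity by Lemma~\ref{lem:dichotomy}. But $M'>0$ by \eqref{eq:wronskians}, a
contradiction. Hence $v<0$.

Suppose now that $v'>0$. Lemma~\ref{lem:dichotomy} and $\varphi\le r$ give
$\int^\infty|Q|/r<\infty$. Since $Q'=2\varphi'wfv>0$, it follows that $Q<0$. So $S<q<0$, and
$\mu=v/Y$ satisfies $\mu'=\mu q/(wY^2)$. By Lemmas~\ref{lem:riccati} and~\ref{lem:subsolution},
the positive function $T=\mu(q-S)$ satisfies
\[
  T'\ge\frac\mu{wY^2}\big(q(q-S)+S^2-q^2\big)=\frac{|S|\,T}{wY^2}>0 .
\]
On the other hand $T<\mu|S|\le w|u'v|$ by \eqref{eq:S-negative} and $\varphi'\le1$. So $T$ is
integrable at infinity, a contradiction. Hence $v'<0$.
\end{proof}

\section{Monotonicity, jumps and the staircase}\label{sec:staircase}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Existence follows from Theorem~\ref{thm:existence} and \eqref{eq:phi-bounds}.

\emph{Step 1: $N$ is nondecreasing.} On the open set $\{\alpha:N(\alpha)\ge j\}$ the $j$-th zero
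$z_j(\alpha)$ is a $C^1$ function. Its derivative $-v/u'$ is negative by
Proposition~\ref{prop:comparison}. If a component of this set had a finite right endpoint, $z_j$
would stay bounded as $\alpha$ increases to it. By \eqref{eq:persist} the endpoint would then
belong to the set, which is impossible.

\emph{Step 2: $N$ jumps at each bound state.} Let $\hat u=u(\cdot,\hat\alpha)$ be a $k$-node bound
state, say positive for large $r$. By Proposition~\ref{prop:tail} there is $R$ with $v(R)<0$,
$v'(R)<0$, and $0<\hat u<p^{-1/(p-1)}$ on $[R,\infty)$. For $\alpha$ slightly larger than
$\hat\alpha$, the solution $u=u(\cdot,\alpha)$ has $k$ zeros in $[0,R]$, and $u$, $d:=\hat u-u$ and
$d'$ are positive at $R$. Since $f$ decreases on $[0,p^{-1/(p-1)}]$,
\[
  (wd')'=w\big(f(u)-f(\hat u)\big)>0\qquad\text{as long as }0<u<\hat u .
\]
So $d$ increases, and $u\le\hat u-d(R)$, as long as $u>0$. Because $\hat u\to0$, the solution $u$
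must vanish after $R$. Thus $N(\alpha)\ge k+1$.

By Step~1, $N\ge k+1$ on all of $(\hat\alpha,\infty)$. So there cannot be two $k$-node bound
states with positive initial values.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:staircase}]
(i) Steps~1 and~2 above show that $\alpha_{k-1}<\alpha_k$ and that $N=k$ on
$(\alpha_{k-1},\alpha_k]$. At $\alpha_0$, the function $y+1-m$ is decreasing and $P>0=P(0)$. So
$y(0)>m(0)-1=\delta/2$ by \eqref{eq:pohozaev}, which is the stated bound.

To see that $\alpha_k\to\infty$, we show that $N$ is finite. If $u$ had infinitely many zeros, then
$E,P>0$ on $(0,\infty)$. By \eqref{eq:pohozaev}, the function
$\mathcal E=P/(w\varphi)=2E+\delta uu'/\varphi$ would satisfy
\[
  \mathcal E'=-\frac{\delta(\mathcal E+h)}\varphi
  -\frac{2\varphi'}\varphi\Big(u'^2+\frac{\delta uu'}\varphi\Big)
  \le-\frac{\delta\mathcal E}r+\frac{\delta^2u^2\varphi'}{2\varphi^3}.
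\]
The last term is integrable at infinity, so $\mathcal E\to0$. At critical points $\mathcal E=2E$,
so $E\to0$, and hence $\limsup y\le0$. Then $P'=wh(2\varphi'y-\delta)\le-\delta wh/2$ for large
$r$, and $P>0$ gives $\int^\infty|u|^{p+1}<\infty$. This is impossible, since $u'$ is bounded and
$|u|>1$ at critical points that tend to infinity.

(ii) Such a solution does not tend to $0$. If $E\ge0$ everywhere, Lemma~\ref{lem:shape}(iii) gives
$u'\to0$ and $u\to\ell$ with $f(\ell)\ne0$. As $g$ is bounded at infinity, $u''\to-f(\ell)$, a
contradiction.

(iii) By Propositions~\ref{prop:comparison} and~\ref{prop:tail}, $v\ne0$ at the zeros of $u$, and
$uv$ is positive near the left end of each nodal interval and negative near its right end. At a
zero of $v$, the inequality $\mu>0$ forces $Q>0$ and $M>0$, that is, $u'v'>0>uv'$. So $uv$ has
exactly one zero in each nodal interval. Finally, $V=|v|$ is eventually increasing, so
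$V''+CV'\ge V''+gV'=-f'(u)V\ge c>0$ for large $r$. Hence $\liminf V'>0$ and $V\to\infty$.
\end{proof}

\begin{remark}[Ground states]\label{rem:ground}
As in~\cite{Bad}, (H) is not needed for $k=0$. It entered only through
Lemma~\ref{lem:subsolution}, and up to the first zero of $u$ one can show directly, as
in~\cite{Tan}, that $M,Q>0$. This holds near $0$. At a first zero $\rho$ of $MQ$, the proof of
\eqref{eq:exclude} gives $Q(\rho)=0<M(\rho)$, so $v(\rho)<0$ by \eqref{eq:linear}. If $u(\rho)<1$,
then $Q'>0$ just before $\rho$, which is impossible. If $u(\rho)\ge1$, then $Q'=\chi M'$, where
$\chi=\kappa\varphi'(1-u^{1-p})$ is nonnegative and strictly decreasing on $(0,\rho]$. Then
$Q(\rho)=(\chi M)(\rho)-\int_0^\rho\chi'M>0$, again impossible. So $\mu=M/P_1>0$. The proof of
Proposition~\ref{prop:tail} now ends as soon as it reaches $Q<0$, and the proof of
Theorem~\ref{thm:uniqueness} for $k=0$ uses only the first zero.
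\end{remark}

\section{Bound states on spherically symmetric manifolds}\label{sec:manifolds}

\begin{proof}[Proof of the theorem of the introduction]
The damping $g=(n-1)\psi'/\psi$ satisfies (G1), (G2) and (G4) with $\gamma=n-1$, and $w$ is a
constant multiple of $\psi^{n-1}$. Condition \eqref{eq:p} becomes $1<p<\frac{n+2}{n-2}$. A
nontrivial radial solution has $u(0)\ne0$, and $f$ is odd. So (i) and (ii) are
Theorems~\ref{thm:existence} and~\ref{thm:uniqueness}.

On $\R^n$ and $\Hyp^n_\lambda$, (G3) and (G5) are clear. On $\R^n$ we have $\varphi=r$, so $(\Phi)$
and (H) hold. These two conditions are invariant under dilations of $r$, so for $\Hyp^n_\lambda$
we may take $\lambda=1$. The substitution $x=\sinh r/\sinh t$ in
$\int_r^\infty\sinh^{1-n}t\,dt$ gives
\[
  \varphi=(n-2)\int_0^1\frac{x^{n-2}\sinh r}{(x^2+\sinh^2r)^{1/2}}\,dx,\qquad
  \varphi'=(n-2)\int_0^1\frac{x^n\cosh r}{(x^2+\sinh^2r)^{3/2}}\,dx>0 .
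\]
Since $\sinh^2r\le x^2+\sinh^2r\le\cosh^2r$, the logarithmic derivative in $r$ of the last
integrand lies between $-3\coth r$ and $-2\tanh r$. Hence $-3\varphi'\coth r\le\varphi''<0$. This
proves $(\Phi)$. It also proves (H) for $n\ge4$, because
$(w\varphi')'=w\big(\varphi''+(n-1)\varphi'\coth r\big)$. For $n=3$ the first integral gives
$\varphi=\frac12(1-e^{-2r})$, and $\varphi'\sinh^2r=\varphi^2$ is increasing.
\end{proof}

\begin{remark}[Singular tips]
Let $n\ge2$, and suppose only that $r\psi'/\psi\to a\in[0,\infty)$ at the origin. Then (G2) holds
with $\gamma=(n-1)a$, so Theorem~\ref{thm:existence} still applies, and so does
Theorem~\ref{thm:uniqueness} when $\gamma>1$, under their remaining hypotheses. In the latter case
uniqueness holds among all radial solutions that are bounded near the tip. Indeed, for such a
solution $wu'$ has a limit at $0$. The limit vanishes because $1/w$ is not integrable there, and
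\eqref{eq:integral} follows. This recovers the uniqueness theorem of \cite[Section~21]{Bad}
without the restriction (R).
\end{remark}

\end{document}
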